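\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\Mh}{\widehat{\mathcal M}}
\newcommand{\PP}{\mathcal P}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}
\title{\textbf{The moduli space of non-topological solutions for a skew-symmetric Chern-Simons system}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the set of all non-topological solutions of a skew-symmetric Chern-Simons system with fluxes $4\pi\gamma_1$ and $4\pi\gamma_2$, the vortex points being free. This set is non-empty if and only if
$$\frac1{\gamma_1}+\frac1{\gamma_2}<1 .$$
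It is then a real-analytic manifold of dimension $2\lceil\gamma_1\rceil+2\lceil\gamma_2\rceil-8$, and its quotient by translations is symplectic. The corresponding result for the Chern-Simons-Higgs equation proves the parameter count proposed by Jackiw-Lee-Weinberg in 1990. We also show that a radial solution is determined by its vortex numbers and fluxes. The main tool is a vanishing theorem for the linearized system which holds at every non-topological solution.
\par{\bf 2020 Mathematics Subject Classification. 35J47, 35J61, 58D27}
\end{abstract}

\section{Introduction}

This paper concerns the elliptic system
\begin{equation}\label{sys}
\begin{cases}
\Delta u_1+e^{u_2}(1-e^{u_1})=4\pi\sum_{j=1}^{N_1}\delta_{p_{1j}},\\[2pt]
\Delta u_2+e^{u_1}(1-e^{u_2})=4\pi\sum_{j=1}^{N_2}\delta_{p_{2j}},
\end{cases}\quad\text{in }\R^2 .
\end{equation}
The vortex points $p_{ij}$ may repeat, and the coupling constant has been scaled to $1$. System \eqref{sys} is the self-duality equation of the relativistic $[U(1)]^2$ Chern-Simons model with purely mutual interaction \cite{Dz,KLKLM}. There $e^{u_i}=|\phi_i|^2$, and the $p_{ij}$ are the zeros of the Higgs field $\phi_i$. The system is called skew-symmetric because its action has the indefinite principal part $\nabla u_1\cdot\nabla u_2$. Its solutions with $u_1=u_2$ are those of the Chern-Simons-Higgs equation
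\begin{equation}\label{csh}
\Delta u+e^u(1-e^u)=4\pi\sum_{j=1}^N\delta_{p_j}.
\end{equation}

Topological solutions, which tend to $0$ at infinity, were found by Lin-Ponce-Yang \cite{LPY}. We deal with non-topological solutions of finite flux, that is, solutions with
\begin{equation}\label{asy}
u_i(x)=-2\beta_i\ln|x|+O(1)\quad\text{as }|x|\to\infty,\qquad\beta_i>1 .
\end{equation}
Their fluxes are
$$\int_{\R^2}e^{u_2}(1-e^{u_1})=4\pi\gamma_1,\qquad\int_{\R^2}e^{u_1}(1-e^{u_2})=4\pi\gamma_2,\qquad\gamma_i=N_i+\beta_i .$$

For \eqref{csh}, such solutions were constructed in \cite{SY,CI,CFL,CKL}. Chan-Fu-Lin \cite{CFL} also proved that there is exactly one radial solution for each $\beta>N+2$. For the system, radial solutions and their fluxes were studied in \cite{CCL,CY}. The two results closest to ours are due to G. Huang and Lin, and to H.-Y. Huang and Lin.

\smallskip\noindent
{\bf Theorem A.} \cite{HL} {\it Let $\beta_1,\beta_2>1$ and
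\begin{equation}\label{poh}
(\beta_1-1)(\beta_2-1)>(N_1+1)(N_2+1).
\end{equation}
If all $p_{ij}=0$, then \eqref{sys}, \eqref{asy} has a radial solution. If $\frac{N_1}{\gamma_1}+\frac{N_2}{\gamma_2}\ne\frac{k-1}k$ for $k=2,\dots,\max(N_1,N_2)$, it has a solution for every choice of the $p_{ij}$.}

\smallskip\noindent
{\bf Theorem B.} \cite{HyL} {\it If $N_1=N_2=0$, $\beta_i>1$ and \eqref{poh} holds, then \eqref{sys}, \eqref{asy} has exactly one radial solution.}

\smallskip
Theorem A comes from degree theory and leaves the structure of the solution set open. That structure is our subject. We begin with the radial solutions.

\begin{theorem}\label{T1}
Let all $p_{ij}=0$, and let $\beta_1,\beta_2>1$ satisfy \eqref{poh}. Then \eqref{sys}, \eqref{asy} has exactly one radial solution. The linearized system at this solution has no nonzero bounded radial solution.
\end{theorem}

For general solutions there is a prediction from physics. By an index computation, Jackiw-Lee-Weinberg \cite{JLW} argued that a non-topological solution of \eqref{csh} should have $2(N+\hat\beta-1)$ parameters, once the flux is fixed and gauge transformations are discounted. Here $\hat\beta$ is the largest integer less than $\beta$. The parameters beyond $2N$ describe vortices entering from infinity \cite{FG}. See \cite{KLKLM,EG} for related counts, and \cite{GE} for topological vortices in a model with a Yang-Mills term.

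To pass from an index to a statement about solutions, one has to prove that the linearized problem is surjective at every solution. We know of no such proof for non-topological solutions, even for \eqref{csh}. The nondegeneracy results known to us concern radial or concentrating solutions; see for instance \cite{CFL,HyL,CLZ}.

Fix $\gamma=(\gamma_1,\gamma_2)$ with $\gamma_i>1$. Let $\M_\gamma$ be the set of all $u=(u_1,u_2)$ which satisfy \eqref{sys}, \eqref{asy} for some $N_i$, $p_{ij}$, $\beta_i$ with $N_i+\beta_i=\gamma_i$. The condition $\beta_i>1$ means that
$$N_i\le n_i:=\lceil\gamma_i\rceil-2 .$$
We give $\M_\gamma$ the topology of $L^1$ convergence of $(e^{u_1},e^{u_2})$, and we put
$$\M^0_\gamma=\Big\{u\in\M_\gamma:\int x\,e^{u_1+u_2}dx=0\Big\},\qquad J(u)=\int(e^{u_1}+e^{u_2}-e^{u_1+u_2})\,dx .$$

\begin{theorem}\label{T2}
The set $\M_\gamma$ is non-empty if and only if $\frac1{\gamma_1}+\frac1{\gamma_2}<1$. In that case the following statements hold.
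\begin{itemize}
\item[(i)] $\M_\gamma$ is a real-analytic manifold of dimension $2(n_1+n_2)$.
\item[(ii)] Translations identify $\M_\gamma$ with $\R^2\times\M_\gamma^0$, and $\M^0_\gamma$ is symplectic, with the form $\omega$ defined in \eqref{omega}.
\item[(iii)] $J$ is a Morse function on $\M_\gamma^0$ and generates the rotations. Its critical points are exactly the radial solutions. There is one for each pair of integers $N_i\ge0$ with $\frac{N_1+1}{\gamma_1}+\frac{N_2+1}{\gamma_2}<1$.
\item[(iv)] If $n_1+n_2\ge2$, the solutions with $(N_1,N_2)=(n_1,n_2)$ form a dense open subset of $\M_\gamma$.
\end{itemize}
For \eqref{csh}, the set of solutions with $N+\beta=\gamma$ is non-empty if and only if $\gamma>2$. It is then a real-analytic manifold of dimension
$$2\lceil\gamma\rceil-4=2(N+\hat\beta-1).$$
It satisfies (ii) and (iii), with one critical point for each $N<\gamma/2-1$, and it satisfies (iv) if $\gamma>3$.
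\end{theorem}

No value of the flux is excluded. The form $\omega$ is the analogue of the first-order term in the Kim-Lee Lagrangian for slowly moving topological vortices \cite{KL}.

By (iv), a generic solution has $\beta_1,\beta_2\le2$ when $n_1+n_2\ge2$. So the solutions which satisfy \eqref{poh} form a nowhere dense part of $\M_\gamma$. The next theorem gives the exact range of the exponents when only the vortex numbers are prescribed.

\begin{theorem}\label{T3}
Let $N_1+N_2\ge2$ and $\beta_1,\beta_2>1$. Then \eqref{sys}, \eqref{asy} has a solution for some choice of the $p_{ij}$ if and only if
$$\frac1{\beta_1+N_1}+\frac1{\beta_2+N_2}<1 .$$
\end{theorem}

These results rest on one fact about the linearized system
\begin{equation}\label{lin}
\begin{cases}
\Delta\psi_1+e^{u_2}(1-e^{u_1})\psi_2-e^{u_1+u_2}\psi_1=0,\\
\Delta\psi_2+e^{u_1}(1-e^{u_2})\psi_1-e^{u_1+u_2}\psi_2=0 .
\end{cases}
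\end{equation}
Let $S$ be the set of all vortex points. Put $\partial=\partial_{x_1}-\sqrt{-1}\,\partial_{x_2}$ and $\db=\partial_{x_1}+\sqrt{-1}\,\partial_{x_2}$, so that $\Delta=\partial\db$.

\begin{theorem}\label{T4}
Let $u$ satisfy \eqref{sys}, \eqref{asy}, where the Dirac masses may have arbitrary positive coefficients. Let $\psi$ be a complex solution of \eqref{lin} in $\R^2\setminus S$ with
$$|\partial\psi_1|^2\le Ce^{u_2},\qquad|\partial\psi_2|^2\le Ce^{u_1},\qquad\int\big(e^{u_1}|\psi_1|^2+e^{u_2}|\psi_2|^2\big)<\infty .$$
Then $\psi=c\,\db u$ for some $c\in\C$.
\end{theorem}

The quadratic form of \eqref{lin} has no sign. We use instead a weighted identity in the spirit of Bochner and Kodaira, combined with the linearized conservation law of the stress tensor. For \eqref{csh} it reads
$$\int e^u(2-e^u)(1-e^u)^2|\partial X|^2+e^{2u}|\psi+X\db u|^2=0,\qquad X=\frac{\partial\psi}{e^u(1-e^u)} .$$
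For the system the first weight has to be divided between the two components, and the main difficulty is to do this without losing positivity. We do not determine the global topology of $\M_\gamma$, or the number of solutions with given vortex points.

Section 2 deduces Theorem \ref{T1} from Theorem \ref{T4}, and Section 3 proves Theorem \ref{T4}. Section 4 constructs the manifold and its symplectic form. Section 5 determines the range of the fluxes and completes the proofs of Theorems \ref{T2} and \ref{T3}.

\section{Radially symmetric solutions}

We first fix notation. Let $z=x_1+\sqrt{-1}\,x_2$, $\jx=(1+|x|^2)^{1/2}$, $i^*=3-i$, and
$$s_i=e^{u_i},\qquad t_i=1-s_i,\qquad f_i=s_{i^*}t_i,\qquad F=1-t_1t_2 .$$
The maximum principle gives $u_i<0$. Since $u_i\to-\infty$ at infinity, $\inf t_i>0$. For a function $g(u_1,u_2)$ we write $g_{,k}=\partial g/\partial u_k$ and $\dot g=\dot g[\psi]=g_{,1}\psi_1+g_{,2}\psi_2$. Then $F_{,i}=f_{i^*}$, and off $S$ the systems \eqref{sys} and \eqref{lin} read
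$$\Delta u_i=-f_i,\qquad\Delta\psi_i=-\dot f_i .$$

Choose $\delta\in(0,1)$ with $\delta<\beta_i-1$, and define the Banach spaces
$$\mathcal Y=\Big\{g:\sup_x\jx^{2+\delta}\|g\|_{L^4(B_1(x))}<\infty\Big\},\qquad\mathcal X=\{v\in C_b(\R^2):\Delta v\in\mathcal Y\}.$$
The logarithmic potential of $g\in\mathcal Y$ is $C^1$. At infinity it equals $\frac1{2\pi}(\int g)\ln|x|+O(|x|^{-\delta})$, and the gradient of the error is $O(|x|^{-1-\delta})$. By Liouville's theorem, every $v\in\mathcal X$ is a constant plus the potential of $\Delta v$, and $\int\Delta v=0$. In particular
\begin{equation}\label{green}
\partial v(z)=\frac1{2\pi}\int\frac{\Delta v(\zeta)}{z-\zeta}\,d^2\zeta=O(|z|^{-1-\delta}).
\end{equation}

\begin{lemma}\label{fred}
The operator $L:\mathcal X^2\to\mathcal Y^2$, $(L\psi)_i=\Delta\psi_i+\dot f_i$, is Fredholm of index zero. Its range is the annihilator of $\ker L$ under the pairing $\int(g_1\psi_2+g_2\psi_1)$.
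\end{lemma}
\begin{proof}
The kernel of $\Delta:\mathcal X\to\mathcal Y$ consists of the constants, and its range is $\{\int g=0\}$. The map $\psi\mapsto\dot f_i$ is compact, because its coefficients are $O(\jx^{-2-2\delta})$. So the index is zero. By \eqref{green} and $\dot f_{k^*}=\sum_lF_{,kl}\psi_l$, the operator $L$ is symmetric for the pairing. Hence its range lies in the annihilator of $\ker L$, and the two spaces have the same codimension.
\end{proof}

\begin{lemma}\label{modes}
Let $u$ be a radial solution with sources $4\pi\nu_i\delta_0$, where $\nu_i\ge0$ are real, and assume \eqref{asy}. Let $\psi_i=y_i(r)e^{\sqrt{-1}m\vartheta}$ be a bounded solution of \eqref{lin}, with $m=0$ or $m\ge1+\max(\nu_1,\nu_2)$. Then $\psi=c\,\db u$, and $c=0$ unless $m=1$.
\end{lemma}
\begin{proof}
Write $\partial\psi_i=q_i(r)e^{\sqrt{-1}(m-1)\vartheta}$. Then \eqref{lin} gives
$$|(r^{1-m}q_{i^*})'|\le Cr^{1-m}s_i .$$
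By \eqref{green}, $r^{1-m}q_{i^*}\to0$ at infinity. Integrating from infinity, we get $q_{i^*}=O(r^{1-2\beta_i})=O(r^{-\beta_i})$ for $r\ge1$.

Now let $r\le1$. If $m=0$, integration from $0$ gives $q_{i^*}=O(r^{1+2\nu_i})$. If $m-1\ge\nu_i$, integration from $1$ gives
$$|q_{i^*}(r)|\le Cr^{m-1}+C\int_r^1(r/\tau)^{m-1}\tau^{2\nu_i}d\tau\le Cr^{\nu_i}.$$
Thus $|\partial\psi_{i^*}|^2\le Cs_i$ everywhere. Theorem \ref{T4} gives $\psi=c\,\db u=c\,u'(r)e^{\sqrt{-1}\vartheta}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.}
Nondegeneracy is the case $m=0$ of Lemma \ref{modes}. For uniqueness we use the deformation of \cite{HL}. Keep $\beta_i$ fixed, replace $N_i$ by $\epsilon N_i$ with $0\le\epsilon\le1$, and write
$$u_i=U_{i\epsilon}+v_i,\qquad U_{i\epsilon}=2\epsilon N_i\ln|x|-2(\beta_i+\epsilon N_i)\ln\jx .$$
Radial solutions correspond to radial zeros $v\in\mathcal X^2$ of
$$G_i(\epsilon,v)=\Delta v_i+f_i(U_\epsilon+v)-4(\beta_i+\epsilon N_i)\jx^{-4}.$$
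We have $e^{U_{i\epsilon}}\le\jx^{-2\beta_i}$, and $\epsilon\mapsto e^{U_{i\epsilon}}$ is continuous into $\mathcal Y$. So $G$ and $D_vG$ are continuous.

By \cite[Lemma 2.3]{HL}, under \eqref{poh} all radial zeros satisfy $\|v\|_\infty\le C$, uniformly in $\epsilon\in[0,1]$. Then $|\Delta v_i|\le C\jx^{-2-2\delta}$. Hence every sequence of radial zeros has a subsequence along which $\epsilon$ converges, $v$ converges locally uniformly, and $\Delta v$ converges in $\mathcal Y^2$. So the set $\Sigma$ of radial zeros is compact in $[0,1]\times\mathcal X^2$.

By Lemmas \ref{fred} and \ref{modes}, $D_vG$ is invertible on radial functions at every point of $\Sigma$. By the implicit function theorem, $\Sigma\to[0,1]$ is a local homeomorphism. Since $\Sigma$ is compact, all fibres have the same number of points. By Theorem B, this number is $1$ at $\epsilon=0$. \qed

\section{A vanishing theorem for the linearized system}

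In this section we prove Theorem \ref{T4}. All computations take place in $\R^2\setminus S$, where $f_i>0$. Repeated indices $k,l$ are summed. Set
$$X_i=\frac{\partial\psi_i}{f_i},\qquad Z_{ik}=\psi_k+X_i\db u_k,\qquad\Theta=\partial u_1\,\partial\psi_2+\partial u_2\,\partial\psi_1 .$$
The linearized system says that $\db(f_iX_i)=-\dot f_i$. Hence, for $i,j\in\{1,2\}$,
\begin{equation}\label{basic}
\begin{gathered}
f_i\db X_i=-f_{i,k}Z_{ik},\qquad\bar X_i\partial u_j=\bar Z_{ij}-\bar\psi_j,\\
\partial Z_{ij}=f_j(X_j-X_i)+\partial X_i\,\db u_j .
\end{gathered}
\end{equation}

\begin{lemma}\label{ident}
Let $g_1,g_2$ be smooth functions of $(u_1,u_2)$ such that $h_i=f_ig_i$ satisfy $h_1+h_2=F(1-F)$. Put $c_{il}=h_{i,l}/f_i-(1-2F)\delta_{li^*}$ and
$$A_i=h_i\bar X_i\partial X_i-f_iX_ic_{il}\bar\psi_l,\qquad B_i=f_i\bar X_ig_{i,k}Z_{ik}.$$
Then
\begin{equation}\label{main}
\re\sum_i(\db A_i-\partial B_i)=\mathcal E+|\Theta|^2-|\dot F|^2,
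\end{equation}
where
\begin{align*}
\mathcal E&=h_1|\partial X_1|^2+h_2|\partial X_2|^2+\mathcal Q+f_1f_2\mathcal R\,|X_1-X_2|^2,\\
\mathcal Q&=\sum_if_i\Big(\frac{s_ig_i}{t_i^2}|Z_{ii}|^2-g_{i,kl}Z_{ik}\bar Z_{il}-f_i|Z_{ii^*}|^2\Big)-2f_1f_2\re(Z_{11}\bar Z_{22}),\\
\mathcal R&=g_1+g_{1,2}+g_2+g_{2,1}+2F-1 .
\end{align*}
\end{lemma}
\begin{proof}
Fix $i$, drop it from the notation, and let $\ell=\ln f$. By \eqref{basic}, $\db X=-\ell_{,k}Z_k$, and
\begin{align*}
\db(h\bar X\partial X)&=h|\partial X|^2+f\bar X\partial X\,\db g-h\ell_{,kl}Z_k(\bar Z_l-\bar\psi_l)-h\ell_{,k}f_k(X_k-X)\bar X,\\
\partial(f\bar Xg_{,k}Z_k)&=-f_{,l}g_{,k}Z_k\bar\psi_l+f\bar X\partial X\,\db g+fg_{,kl}Z_k(\bar Z_l-\bar\psi_l)+fg_{,k}f_k(X_k-X)\bar X,\\
\db(fXc_l\bar\psi_l)&=fc_{l,k}Z_k\bar\psi_l-(fc_l)_{,k}\psi_k\bar\psi_l+fc_lf_lX\bar X_l .
\end{align*}
Subtract the last two lines from the first and sum over $i$. We use
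\begin{equation}\label{csum}
g\ell_{,kl}+g_{,kl}+g_{,k}\ell_{,l}=(h_{,l}/f)_{,k},\qquad f_1c_{1l}+f_2c_{2l}=0 .
\end{equation}
The second equality is the derivative of $h_1+h_2=F(1-F)$, and it removes the terms $\psi_k\bar\psi_l$. The only nonzero second derivative of $\ln f_i$ is $(\ln f_i)_{,ii}=-s_i/t_i^2$. Therefore
\begin{align*}
\sum_i(\db A_i-\partial B_i)={}&\sum_i\Big(h_i|\partial X_i|^2+\frac{s_ih_i}{t_i^2}|Z_{ii}|^2-f_ig_{i,kl}Z_{ik}\bar Z_{il}\Big)-2\sum_{i,j}f_if_jZ_{ij^*}\bar\psi_{i^*}\\
&-\sum_ih_{i,k}f_k(X_k-X_i)\bar X_i-\sum_if_ic_{il}f_lX_i\bar X_l .
\end{align*}
With $D=X_1-X_2$ and \eqref{csum}, the last line equals
$$(h_{1,2}f_2+f_1f_2c_{21})D\bar X_1-(h_{2,1}f_1+f_1f_2c_{12})D\bar X_2=f_1f_2\mathcal R|D|^2 .$$
Finally, $\Theta=\sum_if_iX_i\partial u_{i^*}$ and $\dot F=\sum_if_i\psi_{i^*}$. Hence
\begin{align*}
|\Theta|^2&=\sum_{i,j}f_if_j(Z_{ij^*}-\psi_{j^*})(\bar Z_{ji^*}-\bar\psi_{i^*})\\
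&=\sum_{i,j}f_if_jZ_{ij^*}\bar Z_{ji^*}-2\re\sum_{i,j}f_if_jZ_{ij^*}\bar\psi_{i^*}+|\dot F|^2 .
\end{align*}
Eliminating the terms $Z\bar\psi$ gives \eqref{main}.
\end{proof}

We now choose
\begin{equation}\label{weights}
\theta=\frac{\sqrt{t_2}}{\sqrt{t_1}+\sqrt{t_2}},\qquad g_1=t_2-\theta f_2,\qquad g_2=t_1-(1-\theta)f_1 .
\end{equation}
This choice is symmetric in the two indices. It satisfies $0<g_i<1$ and $h_1+h_2=f_1t_2+f_2t_1-f_1f_2=F(1-F)$.

\begin{lemma}\label{pos}
For the weights \eqref{weights} and all $t_1,t_2\in(0,1)$, we have $\mathcal R>0$, and $\mathcal Q$ is a positive definite Hermitian form in the four variables $Z_{ik}$.
\end{lemma}
\begin{proof}
Put
$$\rho=\frac{t_2}{t_1}=\frac{\theta^2}{(1-\theta)^2},\qquad m=\theta(1-\theta),\qquad b=\frac{\theta(3-2\theta)}4,\qquad\kappa=t_2\theta .$$
As a function of $(t_1,t_2)$, $\kappa$ is homogeneous of degree one. Its derivatives are
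$$\kappa_{t_1}=-\frac{\rho m}2,\qquad\kappa_{t_2}=w:=\theta+\frac m2=\frac{\theta(3-\theta)}2,$$
$$\kappa_{t_2t_2}=K:=\frac{(1-\theta)b}{t_2},\qquad\kappa_{t_1t_2}=-\rho K,\qquad\kappa_{t_1t_1}=\rho^2K .$$
Since $g_1=t_2-s_1\kappa$ and $\partial/\partial u_k=-s_k\,\partial/\partial t_k$ for each $k$,
\begin{align*}
g_{1,2}&=-s_2+s_1s_2w,&g_{1,22}&=-s_2+s_1s_2w-s_1s_2^2K,\\
g_{1,12}&=s_1s_2(w+s_1\rho K),&g_{1,11}&=-s_1\big(\kappa+\tfrac32s_1\rho m+s_1^2\rho^2K\big).
\end{align*}
The first formula and its symmetric counterpart give
$$\mathcal R=ms_1s_2+\theta t_1+(1-\theta)t_2>0 .$$

Next, $2\re(Z_{11}\bar Z_{22})\le\rho|Z_{11}|^2+\rho^{-1}|Z_{22}|^2$. So $\mathcal Q\ge s_1f_1\mathcal Q_1+s_2f_2\mathcal Q_2$, where, with $\xi=Z_{11}$ and $\eta=Z_{12}$,
$$s_1\mathcal Q_1=\Big(\frac{s_1g_1}{t_1^2}-g_{1,11}-\rho f_2\Big)|\xi|^2-2g_{1,12}\re(\xi\bar\eta)-(g_{1,22}+f_1)|\eta|^2 ,$$
and $\mathcal Q_2$ is obtained by exchanging the indices. It suffices to show that $\mathcal Q_1$ is positive definite. Using $g_1/t_1^2=\rho+(1-\theta)s_1\rho^2/t_2$, we find
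\begin{align*}
\mathcal Q_1={}&\frac{1-\theta}{t_2}\Big(b\,|s_1\rho\xi-s_2\eta|^2+s_1\rho^2|\xi|^2\Big)+\rho\Big(s_2+\theta t_1+\frac32ms_1\Big)|\xi|^2\\
&-2s_2w\re(\xi\bar\eta)+s_2(1-w)|\eta|^2 .
\end{align*}
Since $s_1\ge s_1^2$, the first bracket is at least $\frac b{1+b}s_2^2|\eta|^2$. Also $\theta t_1+\frac32ms_1\ge m\ge ms_2$, and $1-w=(1-\theta)(1-\theta/2)$. Therefore
$$\frac{\mathcal Q_1}{s_2}\ge\rho(1+m)|\xi|^2-\theta(3-\theta)|\xi||\eta|+(1-\theta)\Big(1-\frac\theta2+\tau\Big)|\eta|^2,\qquad\tau=\frac{s_2}{t_2}\,\frac b{1+b}.$$
The right side is positive definite provided that
\begin{equation}\label{disc}
\Lambda:=(1+\theta-\theta^2)(4-2\theta+4\tau)-(1-\theta)(3-\theta)^2>0 .
\end{equation}

Case 1. $\theta\ge\frac12$. With $d=1-\theta\le\frac12$ and $\tau\ge0$, we get $\Lambda\ge2-4d^2-3d^3>0$.

Case 2. $\theta<\frac12$. From $t_2\le\rho$ we get $s_2/t_2\ge(1-2\theta)/\theta^2$. From $b\ge\theta/2$ we get $b/(1+b)\ge2\theta/5$. So $\tau\ge2(1-2\theta)/(5\theta)$, and
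$$5\theta\Lambda\ge8-33\theta+61\theta^2-49\theta^3+15\theta^4\ge8-33\theta+36\theta^2>0,$$
because $33^2<4\cdot8\cdot36$. This proves \eqref{disc}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T4}.}
Let $H=\sum_j\sqrt{s_j}\,(|\psi_j|+|\nabla u_j|)$. Near a point $p$ where $u_j$ has a source $4\pi\nu\delta_p$ with $\nu>0$, we have $\sqrt{s_j}|\nabla u_j|=O(|x-p|^{\nu-1})$. At infinity this quantity is $O(|x|^{-1-\beta_j})$. Hence $H\in L^2(\R^2)$.

Step 1. The hypotheses give $|\Theta|+|\dot F|\le CH$. Off $S$,
$$\db\Theta=-f_1\partial\psi_2-f_2\partial\psi_1-\dot f_2\partial u_1-\dot f_1\partial u_2=-\partial\dot F .$$
The distribution $\db\Theta+\partial\dot F$ belongs to $H^{-1}(\R^2)$ and has finite support, so it is zero. The symbols of $\partial$ and $\db$ have the same modulus. By Plancherel's theorem,
\begin{equation}\label{planch}
\int|\Theta|^2=\int|\dot F|^2 .
\end{equation}

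Step 2. We estimate $A_i$ and $B_i$ for the weights \eqref{weights}. Since $\inf t_i>0$, the hypothesis gives $f_i|X_i|^2\le C$. For the same reason $g_i$ has bounded derivatives with respect to $(s_1,s_2)$. Thus $|g_{i,j}|\le Cs_j$ and $|f_ic_{ii}|=|h_{i,i}|\le Cs_1s_2$. By \eqref{csum}, $|f_ic_{ij}|\le Cs_1s_2$ for all $i,j$. With Lemma \ref{pos} we obtain
$$|A_i|+|B_i|\le C(\sqrt{\mathcal E}+H).$$

Step 3. Take logarithmic cutoffs $\chi_n\in C_c^\infty(\R^2\setminus S)$ with $0\le\chi_n\le1$, $\chi_n\to1$ pointwise, and $\|\nabla\chi_n\|_2\to0$. Multiply \eqref{main} by $\chi_n^2$, integrate by parts and apply Cauchy's inequality. This gives
$$\frac12\int\chi_n^2\mathcal E\le\int\chi_n^2(|\dot F|^2-|\Theta|^2)+C\|\nabla\chi_n\|_2^2+C\|\nabla\chi_n\|_2\|H\|_2 .$$
By \eqref{planch}, the right side tends to $0$. Hence $\mathcal E\equiv0$, and Lemma \ref{pos} gives $\partial X_1=0$ and $Z_{1k}=0$. By \eqref{basic}, $\db X_1=0$ as well. So $X_1$ is constant on the connected set $\R^2\setminus S$, and $\psi_k=-X_1\db u_k$. \qed

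\section{The moduli space}

Let $\PP_i$ be the space of complex polynomials in $z$ of degree at most $n_i$. Fix $\delta$ with $0<\delta<\gamma_i-n_i-1$. For $P_i\in\PP_i\setminus\{0\}$ and $v_i\in\mathcal X$, put
$$u_i=\ln|P_i|^2-2\gamma_i\ln\jx+v_i,\qquad\mathcal G_i(P,v)=\Delta v_i+f_i(u)-4\gamma_i\jx^{-4}.$$
Since $s_i=|P_i|^2\jx^{-2\gamma_i}e^{v_i}=O(\jx^{-2-2\delta})$, the map $\mathcal G$ is real-analytic with values in $\mathcal Y^2$. Let $\Mh=\mathcal G^{-1}(0)$. The group $(\C^*)^2$ acts freely and properly on $\Mh$ by
$$(P_i,v_i)\mapsto(c_iP_i,\ v_i-\ln|c_i|^2).$$
Its orbits correspond bijectively to the elements of $\M_\gamma$, the $p_{ij}$ being the roots of $P_i$.

\begin{lemma}\label{top}
The bijection $\Mh/(\C^*)^2\to\M_\gamma$ is a homeomorphism.
\end{lemma}
\begin{proof}
It is clearly continuous. Conversely, take a convergent sequence in $\M_\gamma$, and choose representatives with $\|P_i\|=1$. On the sphere with area element $d\sigma=\jx^{-4}dx$ we have $\Delta_\sigma v_i=4\gamma_i-\jx^4f_i$. The right side converges in $L^1(d\sigma)$, so it is uniformly integrable. Let $\bar v_i$ be the mean of $v_i$. By the Brezis-Merle inequality \cite[Theorem 1]{BM}, $e^{|v_i-\bar v_i|}$ is bounded in $L^q(d\sigma)$ for every $q<\infty$.

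Now $s_i\,dx=W_ie^{v_i}d\sigma$, where $W_i=|P_i|^2\jx^{4-2\gamma_i}$ is bounded in $L^{q_0}(d\sigma)$ for some $q_0>1$, and $\int W_i\,d\sigma\ge c>0$. By H\"older's inequality, both integrals $\int W_ie^{\pm(v_i-\bar v_i)}d\sigma$ are bounded above. By Cauchy-Schwarz they are then bounded away from $0$. Since $\int s_i\,dx$ has a positive limit, $\bar v_i$ is bounded.

It follows that $\Delta_\sigma v_i$ is bounded in $L^{q_1}(d\sigma)$ for some $q_1>1$. Along a subsequence, $P_i$ converges and $v_i$ converges uniformly. By the equation, $v_i$ converges in $\mathcal X$, and the limit represents the limit in $\M_\gamma$.
\end{proof}

The next lemma connects Theorem \ref{T4} with the deformation problem. Its proof uses both inequalities $n_i+1<\gamma_i\le n_i+2$.

\begin{lemma}\label{key}
Let $(P,v)\in\Mh$, and let $\psi_i=w_i+\overline{R_i/P_i}$ with $w_i\in\mathcal X\otimes\C$ and $R_i\in\PP_i$. Suppose that, for $i=1,2$,
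$$\Delta w_i=-\dot f_i,\qquad\int\dot f_{i^*}\frac Q{P_i}=0\quad\text{for all }Q\in\PP_i .$$
Then $\psi=c\,\db u$ for some $c\in\C$.
\end{lemma}
\begin{proof}
Fix $i$, drop it from $P_i,n_i,\gamma_i$, and put $\epsilon=\gamma-n-1\in(0,1]$. Since $|P\psi_i|\le C\jx^n$, the function $s_i|\psi_i|^2\le C\jx^{-2-2\epsilon}$ is bounded and integrable. The same holds for $s_{i^*}|\psi_{i^*}|^2$. Therefore
$$k:=\frac{\dot f_{i^*}}P=\frac{s_i}P\,(t_{i^*}\psi_i-s_{i^*}\psi_{i^*})=O(\jx^{n-2\gamma}).$$
By hypothesis, $\int kQ=0$ for all polynomials $Q$ of degree at most $n$. For fixed $z$, this applies to $(P(\zeta)-P(z))/(\zeta-z)$ and to $(\zeta^{n+1}-z^{n+1})/(\zeta-z)$. Off $S$ we have $\partial\psi_{i^*}=\partial w_{i^*}$, so \eqref{green} gives
$$\partial\psi_{i^*}(z)=-\frac{P(z)}{2\pi}\int\frac{k(\zeta)}{z-\zeta}\,d^2\zeta=-\frac{P(z)}{2\pi z^{n+1}}\int\frac{\zeta^{n+1}k(\zeta)}{z-\zeta}\,d^2\zeta .$$
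The first integral is bounded. In the second, $|\zeta^{n+1}k|\le C\langle\zeta\rangle^{-1-2\epsilon}$. So at infinity the second integral is $O(|z|^{-2\epsilon})$, $O(|z|^{-1}\ln|z|)$ or $O(|z|^{-1})$, according as $\epsilon<\frac12$, $\epsilon=\frac12$ or $\epsilon>\frac12$. In each case it is $O(|z|^{-\epsilon})$, because $\epsilon\le1$. Hence
$$|\partial\psi_{i^*}|\le C|P|\jx^{-\gamma}\le C\sqrt{s_i},$$
and Theorem \ref{T4} applies.
\end{proof}

\begin{lemma}\label{onto}
The differential of $\mathcal G$ is surjective at every point of $\Mh$.
\end{lemma}
\begin{proof}
The differential is
\begin{equation}\label{dG}
d\mathcal G_i(Q,w)=\Delta w_i+\dot f_i[\psi],\qquad\psi_j=w_j+2\re(Q_j/P_j).
\end{equation}
Its range contains the range of $L$. Suppose that it is not surjective. By Lemma \ref{fred}, some real $\varphi\in\ker L\setminus\{0\}$ annihilates its range. By the symmetry of $F_{,kl}$, the pairing of $\varphi$ with $d\mathcal G(Q,w)$ is
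\begin{equation}\label{pair}
2\re\sum_i\int\dot f_{i^*}[\varphi]\,\frac{Q_i}{P_i}.
\end{equation}
The $Q_i$ are arbitrary complex polynomials in $\PP_i$, so each integral vanishes. Lemma \ref{key} with $R=0$ gives $\varphi=c\,\db u$, and $c\neq0$. Since $\varphi$ is real, $\im(c\,\db u_1)=0$. Thus $u_1$ is constant in some direction, which contradicts \eqref{asy}.
\end{proof}

By Lemmas \ref{fred} and \ref{onto} and the analytic implicit function theorem, $\Mh$ is a real-analytic manifold of dimension $2(n_1+n_2+2)$. Its tangent space $T$ is the kernel of \eqref{dG}, so every zero mode is tangent to a curve of solutions. With Lemma \ref{top}, this proves Theorem \ref{T2}(i).

We turn to the symplectic form. Define $\mu_i$ in the dual space $\PP_i^\vee$, and then two forms on $\Mh$, by
\begin{equation}\label{omega}
\mu_i(Q)=\int f_{i^*}\frac Q{P_i},\qquad\alpha=\sum_i\mu_i(dP_i),\qquad\omega=\im d\alpha .
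\end{equation}
Thus $\omega=\sum_i\int df_{i^*}\wedge d\arg P_i$ pairs the charge density of each Higgs field with its phase. We need the following Pohozaev identities.

\begin{lemma}\label{PI}
On $\Mh$ we have
$$\mu_i(P_i)=4\pi\gamma_{i^*},\qquad\sum_i\mu_i(P_i')=0,\qquad\sum_i\mu_i(zP_i')=4\pi\gamma_1\gamma_2-J .$$
\end{lemma}
\begin{proof}
The first identity says that $\int\Delta v_{i^*}=0$. By \eqref{green},
$$\partial F=\sum_if_{i^*}\Big(\frac{2P_i'}{P_i}-\frac1{2\pi}\int\frac{f_i(\zeta)}{z-\zeta}\,d^2\zeta\Big).$$
Integrate this against $1$ and against $z$. The left side gives $0$ and $-2J$. Exchange $z$ and $\zeta$ in one of the two double integrals. Their sum is then $0$ in the first case, and $-\frac1{2\pi}\int f_1\int f_2=-8\pi\gamma_1\gamma_2$ in the second.
\end{proof}

Let $E=\bigoplus_i(\PP_i\oplus\PP_i^\vee)$, with its canonical complex symplectic form $\Omega$. Let $\iota=(P,\mu):\Mh\to E$, so that $d\alpha=\iota^*\Omega$.

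\begin{lemma}\label{rank}
The complex-linear extension $d\iota:T\otimes\C\to E$ has kernel and cokernel of dimension at most $3$. The kernel of $\omega$ on $T$ has real dimension at most $6$.
\end{lemma}
\begin{proof}
An element of $T\otimes\C$ is a triple $(Q,R,w)$ with $Q_i,R_i\in\PP_i$ and $w_i\in\mathcal X\otimes\C$, such that
$$\psi_i=w_i+Q_i/P_i+\overline{R_i/P_i}\quad\text{satisfies}\quad\Delta w_i=-\dot f_i[\psi].$$
On this element $dP_i=Q_i$, and
\begin{equation}\label{dmu}
d\mu_i(\widetilde Q)=\int\Big(\dot f_{i^*}[\psi]-f_{i^*}\frac{Q_i}{P_i}\Big)\frac{\widetilde Q}{P_i}.
\end{equation}
If the element lies in $\ker d\iota$, then $Q=0$, and Lemma \ref{key} gives $\psi=c\,\db u$. If also $c=0$, then $R_i/P_i$ is bounded and hence constant. So $\dim\ker d\iota\le3$. The spaces $T\otimes\C$ and $E$ have the same dimension, so the cokernel obeys the same bound.

For real tangent vectors $a,b$, formula \eqref{dmu} gives
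$$2\re d\alpha(a,b)=\sum_i\int\Big(\dot f_{i^*}[\psi^a](\psi_i^b-w_i^b)-\dot f_{i^*}[\psi^b](\psi_i^a-w_i^a)\Big).$$
The terms without $w$ cancel because $F_{,kl}$ is symmetric. The others cancel by $\dot f_{i^*}=-\Delta w_{i^*}$ and Green's formula. Thus $\iota^*\Omega=\sqrt{-1}\,\omega$. The restriction of $\Omega$ to a subspace of codimension at most $3$ has a kernel of dimension at most $3$. Hence the kernel of $\omega$ on $T\otimes\C$ has complex dimension at most $3+3$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}(ii)--(iv).}
Translations and rotations act on $\Mh$ by composition with $u_i$ and $P_i$. This action is smooth. Indeed, the coefficients of $P_i$ and finitely many values $v_i(x)$ contain a system of local coordinates. By elliptic regularity, $v_i(x)$ is jointly smooth in $x$ and in the point of $\Mh$.

Step 1. The form $\alpha$ is invariant under $(\C^*)^2$, translations and rotations. On a generator of $(\C^*)^2$ or of the translations, it takes the value $\sum_ic_i\mu_i(P_i)$ or $c\sum_i\mu_i(P_i')$. These are constants by Lemma \ref{PI}. By Cartan's formula, the six-dimensional orbits of $(\C^*)^2\times\R^2$ are tangent to $\ker\omega$. By Lemma \ref{rank}, their tangent spaces equal $\ker\omega$.

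The centre of mass of $e^{u_1+u_2}$ is an analytic map $\M_\gamma\to\R^2$ which commutes with translations. Hence $\M_\gamma^0$ is a submanifold, $\M_\gamma\cong\R^2\times\M_\gamma^0$, and $\omega$ induces a symplectic form on $\M_\gamma^0$.

Step 2. Let $V$ generate the rotations, so that $dP_i(V)=\sqrt{-1}\,zP_i'$. Lemma \ref{PI} and Cartan's formula give $\omega(V,\cdot)=dJ$. So the critical points of $J$ on $\M_\gamma^0$ are the zeros of $V$, that is, the radial solutions.

For a radial solution $zP_i'=N_iP_i$. Since $J=4\pi(\gamma_1+\gamma_2)+\int s_1s_2$, Lemma \ref{PI} gives
$$0<\frac1{4\pi}\int s_1s_2=\gamma_1\gamma_2-(N_1+1)\gamma_2-(N_2+1)\gamma_1 .$$
This is the inequality in (iii), and it is equivalent to \eqref{poh} together with $\beta_i>1$. Theorem \ref{T1} gives exactly one radial solution for each such pair $(N_1,N_2)$.

In particular, the fixed points of the circle action are isolated. A circle action is linearizable near a fixed point, so $DV$ is invertible there. Hence the Hessian $\omega(DV\cdot,\cdot)$ of $J$ is nondegenerate.

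Step 3. The set in (iv) is open. To prove that it is dense, suppose that the coefficient $c$ of $z^{n_i}$ in $P_i$ vanishes on a non-empty open set $O\subset\Mh$. At a point of $O$, let $W$ be the space of complex linear forms on $E$ which vanish on the image of $d\iota$. By Lemma \ref{rank}, $\dim W\le3$.

The space $W$ contains $dc$ and the differentials of $\mu_1(P_1)$, $\mu_2(P_2)$ and $\sum_j\mu_j(P_j')$. Their restrictions to $\PP_1^\vee\oplus\PP_2^\vee$ are $0$, $(P_1,0)$, $(0,P_2)$ and $(P_1',P_2')$. So the last three are linearly dependent, which forces $P_1'=P_2'=0$. Thus all $n_1+n_2$ non-constant coefficients vanish on $O$, and $\dim W\ge n_1+n_2+2\ge4$. This is a contradiction.

Step 4. For \eqref{csh}, impose $P_1=P_2$ and $v_1=v_2$ throughout this section, and let $n=\lceil\gamma\rceil-2$. Lemma \ref{key} applies as it stands, so $\Mh$ is a manifold of dimension $2n+2$, on which a single $\C^*$ acts. The bounds $3$ and $6$ in Lemma \ref{rank} become $2$ and $4$, and the orbits in Step 1 have dimension $4$. In Step 2, the unique radial solution with symmetric data has $u_1=u_2$. In Step 3 we reach $n+1\le\dim W\le2$, which fails for $\gamma>3$. \qed

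\section{The existence of non-topological solutions}

It remains to find the range of the fluxes. The necessary condition comes from an isoperimetric argument, modelled on W. Ding's lemma for the Liouville equation (see \cite{CL}).

\begin{lemma}\label{iso}
Every solution of \eqref{sys}, \eqref{asy} satisfies $\gamma_1\gamma_2>\gamma_1+\gamma_2$.
\end{lemma}
\begin{proof}
Since $\Delta u_i<0$ off $S$, the level sets of $u_i$ have measure zero. Put
$$a_i(x)=|\{u_i>u_i(x)\}|,\qquad m_i(a)=\frac1{4\pi}\int_{\{a_i<a\}}f_i .$$
Then $|\{a_i<a\}|=a$. The function $m_i$ is Lipschitz and increases strictly from $0$ to $\gamma_i>1$.

For a regular value $l$ of $u_1$, the isoperimetric inequality gives
$$4\pi|\{u_1>l\}|\le\int_{u_1=l}|\nabla u_1|\int_{u_1=l}\frac1{|\nabla u_1|}=4\pi\int_{u_1=l}\frac{m_1(a_1)}{|\nabla u_1|}.$$
Multiply by $e^l$ and integrate in $l$. This gives $\int s_1\le\int m_1(a_1)s_1$. Among sets of area $a$, the integral of $s_1$ is largest on $\{a_1<a\}$. Since $m_1$ is increasing, it follows that
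\begin{equation}\label{HLw}
\int m_1(a_2)s_1\ge\int m_1(a_1)s_1\ge\int s_1 .
\end{equation}
Both $m_1(a_2)$ and $t_2$ are strictly increasing functions of $a_2$. So there is a constant $\tau>0$ such that $(m_1(a_2)-1)(t_2-\tau)>0$ almost everywhere. By \eqref{HLw},
$$4\pi\int_0^\infty(m_1-1)\,dm_2=\int(m_1(a_2)-1)\,t_2s_1>\tau\int(m_1(a_2)-1)\,s_1\ge0 .$$
Add the inequality with the indices exchanged. The result is $\gamma_1\gamma_2-\gamma_1-\gamma_2>0$.
\end{proof}

Conversely, if $\gamma_1\gamma_2>\gamma_1+\gamma_2$, Theorem B gives a radial solution $u^0\in\M_\gamma$ without vortices. When $\gamma_1=\gamma_2$, uniqueness shows that $u^0_1=u^0_2$. This completes the proof of Theorem \ref{T2}.

\medskip
\noindent\textbf{Proof of Theorem \ref{T3}.}
Necessity is Lemma \ref{iso}. For sufficiency, put $\gamma_i=N_i+\beta_i$, so that $N_i\le n_i$. Restrict $\mathcal G$ to polynomials with $\deg P_i\le N_i$, and linearize at $u^0$, where $P_1=P_2=1$.

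By Fourier decomposition and Lemma \ref{modes}, $\ker L$ consists of the functions $\varphi=c\cdot\nabla u^0$ with $c\in\R^2=\C$. For these, $\dot f_i[\varphi]=c\cdot\nabla f_i$. Since $f_i$ is radial, an integration by parts turns \eqref{pair} into
$$-8\pi\re\big[c\,(\gamma_2Q_1'(0)+\gamma_1Q_2'(0))\big].$$
Some $N_i$ is positive, so for $c\ne0$ this does not vanish for all admissible $Q$. By Lemma \ref{fred}, the restricted differential is surjective. Moreover, every admissible $Q$ with
$$\gamma_2Q_1'(0)+\gamma_1Q_2'(0)=0$$
is the polynomial part of an element of its kernel. For such $Q$, the implicit function theorem gives solutions with $P_i=1+\epsilon Q_i+O(\epsilon^2)$ and $\deg P_i\le N_i$.

We can choose $Q$ with $\deg Q_i=N_i$ for both $i$. If some $N_i\ge2$, adjust the linear coefficient of that $Q_i$. Otherwise $N_1=N_2=1$, and we take $Q=(\gamma_1z,-\gamma_2z)$. For small $\epsilon\ne0$, the polynomial $P_i$ has exactly $N_i$ roots, and \eqref{asy} holds with exponent $\gamma_i-N_i=\beta_i$. \qed

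\end{document}
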